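# A Sum-of-Squares Criterion for Property (T) of the Commutator Subgroup and Second-Order Riesz Transforms on Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa characterized Kazhdan's property (T) by a sum-of-squares identity for the group Laplacian $\Delta$. For groups with infinite abelianization he later found inequalities in which $\Delta^2$ dominates the commutators of the generators. We determine what happens beyond the exponent two. For an arbitrary finitely generated group $G$, some power $\Delta^p$ with $p>2$ dominates these commutators if and only if $[G,G]$ has property (T). In this case the domination is certified by a finite sum of squares. The Heisenberg group shows that the threshold two is sharp. If all torsion-free nilpotent quotients of $G$ are abelian, we prove that the same property is equivalent to the boundedness of the second-order Riesz transforms in all unitary representations. As an application, a finitely generated virtually solvable group has bounded second-order Riesz transforms on $\ell^2$ if and only if it is finite-by-nilpotent.

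## 1. Introduction and Motivations

Sums of Hermitian squares in group rings have become an effective tool in rigidity theory, because they turn a statement about all unitary representations into one finite identity. The proof of property (T) for $\mathrm{Aut}(F_5)$ in [9] is a well-known example. Much less is known about such identities when the group has an infinite abelian quotient and so cannot have property (T). We begin with the notation needed to describe the problem.

Let $G$ be a group with a finite symmetric generating set $S$. Repeated generators are allowed, so that all inequalities below pass to quotients. The ring $\mathbb R[G]$ has the involution $g^*=g^{-1}$, and $I$ denotes its augmentation ideal. Let $\mathcal A_m$ be the list of all products $(1-s_1)\cdots(1-s_m)$ with $s_i\in S$, and put $c_{s,h}:=sh-hs$. Define

$$
\Delta:=\frac12\sum_{s\in S}(1-s)^*(1-s),\qquad
\Theta:=\sum_{s,h\in S}c_{s,h}^*c_{s,h},\qquad
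\square_m:=\sum_{\alpha\in\mathcal A_m}\alpha^*\alpha. \tag{1.1}
$$

We write $\Sigma^2$ for the cone of finite sums $\sum y_i^*y_i$ in $\mathbb R[G]$. The inequality $x\le y$ means that $y-x$ is positive in every unitary representation. An element $u\in I^{2m}$ is an *order unit* of $I^{2m}$ if every Hermitian $y\in I^{2m}$ satisfies $Ru-y\in\Sigma^2$ for some $R>0$. The lower central series is denoted by $\gamma_k=\gamma_k(G)$, so that $\gamma_2=[G,G]$. See [2] for background on property (T).

Ozawa [13] proved that $G$ has property (T) if and only if $\Delta^2-\varepsilon\Delta\in\Sigma^2$ for some $\varepsilon>0$. In [14] he obtained a substitute for groups of elementary matrices over non-unital rings, in which $\Delta^2$ dominates a Laplacian built from commutators of generators. He observed that the Heisenberg group satisfies such an inequality although no sum of squares certifies it. He also showed that Shalom's property $H_T$ holds if and only if, for every $\varepsilon>0$, there is $R>0$ with $R\Delta^2+\varepsilon\Delta-\square_2\in\Sigma^2$. Mizerka and Nowak [10] studied the elements $\square_m$ as order units, mainly for groups with finite abelianization.

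Dropping the term $\varepsilon\Delta$ leads to the inequality

$$
\square_2\le C\Delta^2, \tag{1.2}
$$

which is familiar in harmonic analysis. It says that the *second-order Riesz transforms* $(1-s)(1-h)\Delta^{-1}$ are bounded. For amenable $G$ it suffices to test (1.2) on $\ell^2(G)$. Ter Elst, Robinson and Sikora [5] proved that a connected Lie group of polynomial growth has bounded second-order Riesz transforms on $L^2$ exactly when it is a local direct product of a compact group and a nilpotent group. Alexopoulos [1] proved (1.2) for finitely generated nilpotent groups. Unbounded second-order transforms occur on the $ax+b$ group [7].

This leaves two problems, for which we know no answer in the literature.

- Which groups satisfy an inequality of Ozawa's type with a power of $\Delta$ higher than the second?
- Which discrete groups satisfy (1.2), if polynomial growth is not assumed?

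The usual passage to a harmonic cocycle of $G$ does not answer them. The limit cocycle may be a homomorphism to $\mathbb R$, which carries no information about $[G,G]$. Moreover, $[G,G]$ is not known in advance to be finitely generated.

Our first result solves the first problem for all finitely generated groups.

**Theorem 1.** *Let $G$ be a group with a finite symmetric generating set $S$. The following statements are equivalent.*

1. *The commutator subgroup $[G,G]$ has property (T).*
2. *For every $m\ge1$, the element $\Delta^m$ is an order unit of $I^{2m}$, and $\Delta^m-\varepsilon_m\Theta\in\Sigma^2$ for some $\varepsilon_m>0$.*
3. *$\Delta^3-\varepsilon\Theta\in\Sigma^2$ for some $\varepsilon>0$.*
4. *$\Theta\le C\Delta^p$ for some real $p>2$ and some $C>0$.*

The condition $p>2$ cannot be relaxed to $p\ge2$; see Example 1. The next two results concern the second problem. Note that $\gamma_2/\gamma_3$ is finite exactly when all torsion-free nilpotent quotients of $G$ are abelian.

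**Theorem 2.** *Suppose that $G$ is finitely generated and $\gamma_2/\gamma_3$ is finite. The following statements are equivalent.*

1. *$[G,G]$ has property (T).*
2. *$\Delta^2$ is an order unit of $I^4$.*
3. *The inequality (1.2) holds for some $C>0$.*

If $G$ has finite abelianization, then $I=I^4$, and Theorem 2 contains the criterion of [13].

**Theorem 3.** *A finitely generated virtually solvable group has bounded second-order Riesz transforms on $\ell^2(G)$ if and only if it has a finite normal subgroup with nilpotent quotient.*

On a nonamenable group, $\Delta$ is invertible on $\ell^2(G)$. By the Tits alternative, Theorem 3 therefore settles the $\ell^2$ problem for all finitely generated linear groups. We do not settle it for all amenable groups, and the remaining case is described at the end.

Section 2 produces the sums of squares. Section 3 contains the main argument, which derives property (T) from a heat kernel estimate, and completes the proofs of Theorems 1 and 2. Section 4 proves Theorem 3 and gives examples.

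## 2. Sums of Squares from Property (T) of the Commutator Subgroup

Since $I=\mathbb R[G]\mathcal A_1$, induction shows that $\mathcal A_m$ generates $I^m$ as a left ideal. Hence

$$
I^{k+m}=\operatorname{span}\{\alpha^*g\beta:\ \alpha\in\mathcal A_k,\ g\in G,\ \beta\in\mathcal A_m\}. \tag{2.1}
$$

Let $\Sigma^2I^m$ be the cone of sums of Hermitian squares of elements of $I^m$. The following lemma is known from [13, 14, 10]. For $\mathbb Z^d$, the same polarization is used by Diao and Han [4] to write polynomials vanishing to order $2m$ as signed sums of squares.

**Lemma 4.** *For every Hermitian $y\in I^{2m}$ there is $R>0$ with $R\square_m-y\in\Sigma^2I^m$.*

*Proof.* By (2.1), $y$ is a real linear combination of elements $\alpha^*g\beta+\beta^*g^{-1}\alpha$ with $\alpha,\beta\in\mathcal A_m$. The claim follows from

$$
\alpha^*\alpha+\beta^*\beta\pm(\alpha^*g\beta+\beta^*g^{-1}\alpha)=(\alpha\pm g\beta)^*(\alpha\pm g\beta).\qquad\blacksquare
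$$

Put $N:=[G,G]$, and let $J$ be the kernel of $\mathbb R[G]\to\mathbb R[G/N]$. It is generated by $\{1-n:n\in N\}$ both as a left ideal and as a right ideal, and it contains every $c_{s,h}$. The next proof uses separation in the manner of [12, 13].

**Proposition 5.** *If $N$ has property (T), then item (2) of Theorem 1 holds.*

*Proof.* The abelianization of $N$ is finite, so the augmentation ideal of $\mathbb R[N]$ equals its square. Hence $J=J^2\subset I^k$ for all $k$. In particular $\Theta\in I^{2m}$, and it suffices to show that $\Delta^m$ is an order unit.

Write $\Delta^m=\sum y_i^*y_i$ with $y_i\in I^m$. For even $m$ take $\Delta^{m/2}$, and for odd $m$ take the elements $2^{-1/2}(1-s)\Delta^{(m-1)/2}$.

Suppose that $\Delta^m$ is not an order unit. Then it is not an algebraic interior point of $\Sigma^2I^m$ in the Hermitian part of $I^{2m}$, whereas $\square_m$ is one by Lemma 4. By the Hahn–Banach theorem, there is a linear functional $\varphi$ on $I^{2m}$ which is nonnegative on $\Sigma^2I^m$ and satisfies

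$$
\varphi(y^*)=\varphi(y),\qquad \varphi(\Delta^m)=0,\qquad \varphi(\square_m)>0 .
$$

Let $\mathcal H$ be the real Hilbert space obtained from $I^m$ and the form $\varphi(y^*x)$, and let $b:I^m\to\mathcal H$ be the canonical map. Left multiplication defines an orthogonal representation $\pi$ with $b(zy)=\pi(z)b(y)$. Also $b(y_i)=0$ for all $i$.

The map $n\mapsto b(1-n)$ is a cocycle on $N$. By property (T) it equals $(1-\pi(n))v$ for some $v$ orthogonal to the space $\mathcal H^N$ of $N$-fixed vectors. Thus $b(z)=\pi(z)v$ for all $z\in J$. For $n\in N$ we get

$$
\pi(1-n)\pi(y_i)v=b((1-n)y_i)=\pi(1-n)b(y_i)=0 .
$$

So $\pi(y_i)v\in\mathcal H^N$. Since $N$ is normal, $(\mathcal H^N)^\perp$ is $G$-invariant, and therefore $\pi(y_i)v=0$. It follows that $\pi(\Delta)v=0$. Thus $v$ is $G$-fixed, and hence $v=0$.

We have shown that $b(J)=0$, so $\varphi$ vanishes on $J=J^*J$. As $G/N$ is abelian, $\square_m-(2\Delta)^m\in J$. This gives $\varphi(\square_m)=0$, a contradiction. $\blacksquare$

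## 3. Heat Kernel Estimates and Proofs of Theorems 1 and 2

Let $P_t:=e^{-t\Delta}=\sum_gp_t(g)g$, where $p_t$ is a symmetric probability measure on $G$. Operator norms are taken in the full group $C^*$-algebra. Constants implied by $\lesssim$ never depend on the representation or on the time variables. The spectral theorem gives

$$
\|\Delta^\kappa P_u\|\lesssim(1+u)^{-\kappa}\quad(\kappa>0),\qquad
\|(1-g)P_u\|\le C_g(1+u)^{-1/2}\quad(g\in G). \tag{3.1}
$$

We first reduce both theorems to one pair of estimates on $[\Delta,s]:=\Delta s-s\Delta=\sum_{h\in S}c_{s,h}$.

**Lemma 6.** *Assume either (a) $\Theta\le C\Delta^p$ with $p>2$, or (b) $\gamma_2/\gamma_3$ is finite and (1.2) holds. Then there is $\delta\in(0,\frac14]$ such that, for all $s\in S$ and $u>0$,*

$$
\|[\Delta,s]P_u\|\lesssim u^{-1},\qquad
\int_0^{2u}\|P_\tau[\Delta,s]P_u\|\,d\tau\lesssim u^{-1/2-\delta}. \tag{3.2}
$$

*Proof.* Both estimates are trivial for $u\le1$, so let $u\ge1$.

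(a) Since $\Delta$ is bounded, we may assume $\kappa:=p/2\in(1,\frac32]$. Then $\|c_{s,h}P_u\|\lesssim(1+u)^{-\kappa}$. Hence $\|[\Delta,s]P_u\|\lesssim u^{-\kappa}$, which gives the first estimate.

From $c_{s,h^{-1}}=-h^{-1}c_{s,h}h^{-1}$ and the symmetry of $S$,

$$
2[\Delta,s]=\sum_{h\in S}\Big((1-h^{-1})c_{s,h}+h^{-1}c_{s,h}(1-h^{-1})\Big).
$$

Moreover $(h^{-1}c_{s,h})^*=h^{-1}c_{s^{-1},h}$. Consequently,

$$
\|P_\tau[\Delta,s]P_u\|\lesssim(1+\tau)^{-1/2}u^{-\kappa}+(1+\tau)^{-\kappa}u^{-1/2}.
$$

Use this bound for $\tau\ge\sqrt u$, and the bound $u^{-\kappa}$ for $\tau\le\sqrt u$. The integral in (3.2) is then $O(u^{1/2-\kappa}+u^{-\kappa/2})$, so we can take $\delta=(\kappa-1)/2$.

(b) The group $\gamma_3/\gamma_4$ is a quotient of $(\gamma_2/\gamma_3)\otimes(G/\gamma_2)$, so $\gamma_2/\gamma_4$ is finite. Given $n\in N$, choose $j\ge1$ with $n^j\in\gamma_4$. Then $1-n^j\in I^4$.

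Write $1-n^j=(1-n)f$, where $f$ is a polynomial in $1-n$ with constant term $j$. Since $f$ is invertible modulo $(1-n)^4$, we get $1-n\in I^4$. Thus $[\Delta,s]\in J\subset I^4$. Now (2.1) and (1.2) give

$$
\|P_\tau[\Delta,s]P_u\|\lesssim(1+\tau)^{-1}u^{-1}\qquad(\tau\ge0),
$$

and (3.2) follows with $\delta=\frac14$. $\blacksquare$

**In the rest of this section we assume (3.2).** Let $M/N$ be the torsion subgroup of $G/N$. Choose a homomorphism $a=(a_1,\dots,a_d):G\to\mathbb R^d$ with kernel $M$ whose image is a lattice $\Lambda$; the case $d=0$ is allowed. After a linear change of coordinates,

$$
\sum_{s\in S}a_j(s)a_k(s)=2\delta_{jk}.
$$

Define $Y_j:=\sum_{s\in S}a_j(s)(1-s)=-\sum_{s\in S}a_j(s)s$. Then $Y_j^*=-Y_j$.

The map $g\mapsto1-g$ is a homomorphism from $G$ to the real vector space $I/I^2$, so it is a linear function of $a(g)$. Our normalization then gives $1-g\equiv\frac12\sum_ja_j(g)Y_j$ modulo $I^2$. Hence

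$$
D:=\Delta-\tfrac14\sum_jY_j^*Y_j\in I^3 .
$$

By (3.1) and (3.2), for $s,h\in S$ and $u>0$,

$$
\|(1-s)(1-h)P_u\|^2\le2\,\|\Delta(1-h)P_u\|\,\|(1-h)P_u\|\lesssim u^{-3/2}.
$$

Together with (2.1), this yields

$$
\|P_uDP_u\|\lesssim u^{-5/4}. \tag{3.3}
$$

Let $q_t$ be the image of $p_t$ under $a$. It is the law of a symmetric random walk on $\Lambda$ with finitely many steps. We use the standard local limit theorem and moment bounds:

$$
\lim_{t\to\infty}t^{d/2}\|q_t\|_2^2\in(0,\infty),\qquad
\sum_x|x|^{2k}q_t(x)\le C_kt^k\quad(t\ge1). \tag{3.4}
$$

For a unitary representation $(\pi,\mathcal H)$ of $G$, let $G$ act on $\ell^2(\Lambda;\mathcal H)$ by $(g\zeta)(x):=\pi(g)\zeta(x-a(g))$. Fix a unit vector $v\in\mathcal H$. Let $\xi_0$ equal $v$ at the origin and zero elsewhere, and put

$$
\xi_t:=P_t\xi_0,\qquad\text{so that}\qquad \xi_t(x)=\sum_{a(g)=x}p_t(g)\pi(g)v .
$$

The function $\|(P_t\zeta)(\cdot)\|$ is bounded pointwise by $q_t*\|\zeta(\cdot)\|$. In particular,

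$$
\|P_t\zeta\|_2\lesssim(1+t)^{-d/4}\|\zeta\|_1,\qquad \|\xi_t\|_2\lesssim(1+t)^{-d/4}. \tag{3.5}
$$

The next lemma says that, after a time independent of $\pi$ and $v$, the norm of $\xi_t$ decays at the Euclidean rate. Its proof uses the operators $x_j+tY_j$, discrete versions of the Galilean vector fields that commute with the heat operator. In spirit, it is a quantitative form of Nelson's commutativity criterion [11].

**Lemma 7.** *Uniformly in $\pi$ and $v$,*

$$
\Big|\frac{d}{dt}\big(t^{d/2}\|\xi_t\|_2^2\big)\Big|\lesssim t^{-1-\delta/2},\qquad t\ge1 .
$$

*Proof.* Let $x_j$ denote multiplication by the $j$th coordinate. All vectors below decay faster than any power of $|x|$, so the computations with $x_j$ are justified. We have $[x_j,s]=a_j(s)s$, and hence $[x_j,\Delta]=Y_j$.

Put $w_j(t):=(x_j+tY_j)\xi_t$ and $Z:=[\Delta,Y_j]$. Then $w_j(0)=0$ and $w_j'=-\Delta w_j+tZ\xi_t$. Therefore

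$$
w_j(t)=\int_0^t\tau\,P_{t-\tau}Z\xi_\tau\,d\tau. \tag{3.6}
$$

Note that $Z$ is a linear combination of the elements $[\Delta,s]$.

For $\tau\in[t/2,t]$, write $\xi_\tau=P_{t/4}\xi_{\tau-t/4}$. By (3.5) and (3.2) with $u=t/4$, this part of (3.6) has norm $O(t^{1/2-\delta-d/4})$.

For $\tau\le t/2$, put $\zeta_\tau:=P_{\tau/2}Z\xi_\tau$. Since $\|P_\tau ZP_u\|$ is nonincreasing in $\tau$, (3.2) gives $\|P_uZP_u\|\lesssim u^{-3/2-\delta}$. Hence

$$
\|\zeta_\tau\|_2\lesssim\tau^{-3/2-\delta-d/4},\qquad\tau\ge1 .
$$

Choose $\epsilon>0$ with $\epsilon d\le\delta$. The function $\|\zeta_\tau(\cdot)\|$ is dominated by the convolution of $q_{3\tau/2}$ with a fixed finitely supported function. By (3.4), its sum over $|x|>\tau^{1/2+\epsilon}$ is $O(\tau^{-2})$. Applying the Cauchy–Schwarz inequality on the remaining ball, we obtain

$$
\|\zeta_\tau\|_1\lesssim(1+\tau)^{-3/2-\delta/2}.
$$

This bound is trivial for $\tau\le1$. Now $P_{t-\tau}Z\xi_\tau=P_{t-3\tau/2}\zeta_\tau$ and $t-3\tau/2\ge t/4$. By (3.5), the part of (3.6) with $\tau\le t/2$ has norm $O(t^{1/2-\delta/2-d/4})$. Combining the two parts,

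$$
\|w_j(t)\|_2\lesssim t^{1/2-\delta/2-d/4}. \tag{3.7}
$$

By (3.1) and (3.5), we also have $\|Y_j\xi_t\|_2\lesssim t^{-1/2-d/4}$ and $\langle\Delta\xi_t,\xi_t\rangle\lesssim t^{-1-d/2}$. Since $Y_j^*=-Y_j$,

$$
2\sum_j\operatorname{Re}\langle x_j\xi_t,Y_j\xi_t\rangle
=\sum_j\langle[x_j,Y_j]\xi_t,\xi_t\rangle
=-\sum_{s\in S}|a(s)|^2\langle s\xi_t,\xi_t\rangle
=-2d\|\xi_t\|_2^2+O(t^{-1-d/2}).
$$

Pairing $w_j(t)$ with $Y_j\xi_t$, summing over $j$ and using (3.7), we find

$$
t\sum_j\|Y_j\xi_t\|_2^2=d\,\|\xi_t\|_2^2+O(t^{-\delta/2-d/2}).
$$

By (3.3) and (3.5), it follows that

$$
\langle\Delta\xi_t,\xi_t\rangle=\frac{d}{4t}\|\xi_t\|_2^2+O(t^{-1-\delta/2-d/2}).
$$

The claim now follows from $\frac{d}{dt}\|\xi_t\|_2^2=-2\langle\Delta\xi_t,\xi_t\rangle$. $\blacksquare$

We next turn Lemma 7 into a statement about conjugates in $M$.

**Lemma 8.** *There are a finite symmetric set $F\subset M$ and $\eta>0$ with the following property. For every finite $F'\subset M$ there is a symmetric probability measure $\nu$ on $G$ such that*

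$$
\nu\big\{g:\ \operatorname{Re}\phi(g^{-1}ng)\ge\tfrac12\ \text{ for all }n\in F'\big\}\ge\tfrac34 \tag{3.8}
$$

*for every positive definite function $\phi$ on $M$ with $\phi(e)=1$ and $\operatorname{Re}\phi\ge1-\eta$ on $F$.*

*Proof.* Extend $\phi$ by zero to a positive definite function on $G$, and write $\phi(g)=\langle\pi(g)v,v\rangle$. Expanding the square gives

$$
\rho_t:=\frac{\|\xi_t\|_2^2}{\|q_t\|_2^2}=\sum_{n\in M}\mu_t(n)\operatorname{Re}\phi(n),
$$

where $\mu_t$ is $p_{2t}$ conditioned on $M$.

Put $\eta:=1/400$. By Lemma 7 and (3.4), there is $t_0$, independent of $\phi$, such that $|\rho_t-\rho_{t_0}|\le\eta$ for all $t\ge t_0$. Choose a finite symmetric $F\subset M$ with $\mu_{t_0}(F)\ge1-\eta$. If $\operatorname{Re}\phi\ge1-\eta$ on $F$, then $1-\rho_{t_0}\le3\eta$. Hence $1-\rho_t\le1/100$ for all $t\ge t_0$.

For such $t$, define

$$
\nu(g):=\frac{p_t(g)\,q_t(a(g))}{\|q_t\|_2^2},\qquad \theta(x):=\frac{\xi_t(x)}{q_t(x)} .
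$$

Then $\nu$ is a symmetric probability measure, and $\theta(x)$ is the conditional mean of $\pi(g)v$ given $a(g)=x$. Therefore

$$
\sum_g\nu(g)\,\|\pi(g)v-\theta(a(g))\|^2=1-\rho_t\le\tfrac1{100}.
$$

For $n\in M$, (3.1), (3.4) and (3.5) give

$$
\sum_g\nu(g)\,\|(1-\pi(n))\theta(a(g))\|^2=\frac{\|(1-n)\xi_t\|_2^2}{\|q_t\|_2^2}\le\frac{C_n}{t}.
$$

Choose $t\ge t_0$ with $9\sum_{n\in F'}C_n/t\le1/10$. This choice does not depend on $\phi$. By Markov's inequality, the set of $g$ satisfying

$$
\|\pi(g)v-\theta(a(g))\|\le\tfrac13,\qquad \|(1-\pi(n))\theta(a(g))\|\le\tfrac13\quad(n\in F')
$$

has measure at least $3/4$. For these $g$ and all $n\in F'$ we have $\|\pi(ng)v-\pi(g)v\|\le1$. This is the inequality in (3.8). $\blacksquare$

We need one standard fact about cocycles (see [6]), and include its proof. Suppose that a finite symmetric set $F$ generates $M$. For a cocycle $b$ of an orthogonal representation $\pi$ of $M$, define

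$$
E(b):=\inf_u\frac1{|F|}\sum_{f\in F}\|b(f)+\pi(f)u-u\|^2 .
$$

Thus $E(b)>0$ exactly when $b$ is not a pointwise limit of coboundaries.

**Lemma 9.** *For every $\ell\ge1$, we have $\ell E(b)\le\max_{n\in F^\ell}\|b(n)\|^2$.*

*Proof.* For every finitely supported symmetric probability measure $\mu$ on $M$,

$$
\sum_n\mu(n)\langle b(n),\pi(n)u-u\rangle=-2\Big\langle\sum_n\mu(n)b(n),u\Big\rangle. \tag{3.9}
$$

Let $\mu$ be uniform on $F$, and give the space of cocycles the norm of $L^2(\mu)$. Write $b=b_1+b_2$, where $b_2$ is a limit of coboundaries and $b_1$ is orthogonal to all coboundaries. Then $E(b)=\|b_1\|^2_{L^2(\mu)}$, and $b_1$ has $\mu$-mean zero by (3.9).

Along the $\mu$-random walk, $b_1$ is therefore a martingale. Under $\mu^{*\ell}$ it has mean zero and second moment $\ell E(b)$. Applying (3.9) to $b_1$ and $\mu^{*\ell}$ shows that $b_1\perp b_2$ in $L^2(\mu^{*\ell})$. Hence $\|b\|^2_{L^2(\mu^{*\ell})}\ge\ell E(b)$. $\blacksquare$

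**Theorem 10.** *If (3.2) holds, then $[G,G]$ has property (T).*

*Proof.* Since $N$ has finite index in $M$, it suffices to prove that $M$ has property (T). Let $F$ and $\eta$ be as in Lemma 8.

*Step 1: $F$ generates $M$.* Let $K:=\langle F\rangle$, take $n\in M$, and put $K':=\langle F,n\rangle$. Apply Lemma 8 to $F'=F\cup\{n\}$ and the positive definite function $\phi=1_K$. The set of $g$ with $g^{-1}K'g\subset K$ has $\nu$-measure at least $3/4$. As $\nu$ is symmetric, this set contains some $g$ together with $g^{-1}$. Then

$$
K'\subset gKg^{-1}\subset gK'g^{-1}\subset K .
$$

So $n\in K$, and $M=K$.

*Step 2: $M$ has property (T).* Suppose not. Shalom's theorem [15] states that a finitely generated group without property (T) has a unitary representation with nonzero first reduced cohomology. Regarding this representation as orthogonal, we obtain a cocycle $b$ on $M$ with $E(b)>0$.

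For $g\in G$, put $b^g(n):=b(g^{-1}ng)$. This is a cocycle of the conjugated representation, and $E(b^g)>0$. Note that $(b^h)^g=b^{gh}$. For $k\in M$,

$$
b^k(n)=\pi(k^{-1})\big(b(n)+\pi(n)b(k)-b(k)\big),
$$

so $E(b^k)=E(b)$. The same holds with any $b^g$ in place of $b$. Therefore $e(a(g)):=E(b^g)$ is a well-defined positive function on $\Lambda$.

Fix an integer $\ell>2|F|/\eta$. Let $\nu$ be given by Lemma 8 for $F'=F^\ell$, and let $\bar\nu$ be its image in $\Lambda$. We claim that

$$
\bar\nu\{x:\ e(y+x)<e(y)\}\ge\tfrac34\qquad\text{for every }y\in\Lambda. \tag{3.10}
$$

Choose $h$ with $a(h)=y$. Adding a coboundary to $b^h$, we obtain a cocycle $c$ with $\|c(f)\|^2\le2|F|e(y)$ for all $f\in F$. By Schoenberg's theorem,

$$
\phi(n):=\exp\Big(-\frac{\eta\,\|c(n)\|^2}{2|F|\,e(y)}\Big)
$$

is positive definite, and $\phi\ge1-\eta$ on $F$. If $g$ belongs to the set in (3.8), then $\|c^g(n)\|^2\le2|F|e(y)/\eta$ for all $n\in F^\ell$. Lemma 9 gives

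$$
e(y+a(g))=E(c^g)\le\frac{2|F|}{\eta\ell}\,e(y)<e(y).
$$

This proves (3.10).

Finally, sum (3.10) over $y$ in a large box $W\subset\Lambda$. The pairs $(y,x)$ with $y+x\notin W$ contribute $o(|W|)$. Among the other pairs, the map $(y,x)\mapsto(y+x,-x)$ preserves the weight $\bar\nu(x)$ and reverses the strict inequality. So they contribute at most $|W|/2$. We obtain $\frac34\le\frac12+o(1)$, which is impossible. If $d=0$, then (3.10) is already absurd. $\blacksquare$

*Proof of Theorems 1 and 2.* In Theorem 1, Proposition 5 gives (1)$\Rightarrow$(2), and the implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate. Lemma 6(a) and Theorem 10 give (4)$\Rightarrow$(1).

In Theorem 2, Proposition 5 gives (1)$\Rightarrow$(2). Since $\square_2\in I^4$, we have (2)$\Rightarrow$(3). Lemma 6(b) and Theorem 10 give (3)$\Rightarrow$(1). $\blacksquare$

## 4. Proof of Theorem 3 and Examples

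We first record the form of Theorem 2 that applies to amenable groups.

**Corollary 11.** *Let $H$ be a finitely generated amenable group satisfying (1.2). If $\gamma_2(H_0)/\gamma_3(H_0)$ is finite for some finite-index subgroup $H_0$, then $[H,H]$ is finite.*

*Proof.* The image of $H_0$ in $H/\gamma_3(H)$ is finitely generated and has finite commutator subgroup, so it is virtually abelian. Thus $H/\gamma_3(H)$ is nilpotent and virtually abelian, and its commutator subgroup is finite. By Theorem 2, $[H,H]$ has property (T). Being amenable, it is finite. $\blacksquare$

*Proof of Theorem 3.* Suppose that $T$ is a finite normal subgroup with $G/T$ nilpotent. On the $T$-fixed vectors of $\ell^2(G)$, the inequality (1.2) is the theorem of Alexopoulos [1] for $G/T$. On their orthogonal complement $\Delta$ is bounded below, and (1.2) is trivial.

Conversely, let $G$ be virtually solvable and satisfy (1.2) on $\ell^2(G)$. By amenability, (1.2) holds in all unitary representations, and hence for all quotients of $G$.

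*Step 1: $G$ is virtually nilpotent.* Suppose not. By a theorem of Groves [8], in the form given by Breuillard [3], a finite-index subgroup $G_0$ has a homomorphism $\rho$ to the affine group $\mathrm{Aff}(\mathbb K)$ of a field, with image not virtually nilpotent. We may take $G_0$ normal in $G$.

A finitely generated subgroup of $\mathrm{Aff}(\mathbb K)$ fails to be virtually nilpotent exactly when it contains a translation by some $\beta\ne0$ and an element whose multiplier $\lambda$ has infinite order. Consider the finitely generated ring containing the entries of $\rho(G_0)$ and $\beta^{-1}$. It maps to a global field in such a way that $\lambda$ still has infinite order:

- In characteristic zero, use the Nullstellensatz over $\mathbb Q$, sending $\lambda$ to a large integer if it is transcendental.
- In characteristic $p$, use the Nullstellensatz over $\mathbb F_p(\lambda)$.

So we may assume that $\mathbb K$ is a global field.

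Let $\rho_1,\dots,\rho_k$ be the conjugates of $\rho$ by coset representatives of $G_0$ in $G$. Put $H:=G/\bigcap_i\ker\rho_i$, and let $H_0\subset\mathrm{Aff}(\mathbb K)^k$ be the image of $G_0$. Then $H$ is not virtually nilpotent.

The group $A:=[H_0,H_0]$ consists of translations. It is a finitely generated module over the finitely generated ring $R\subset\mathbb K^k$ generated by the multiplier vectors $\lambda(h)$, $h\in H_0$. Each coordinate of $\lambda$ has infinite image, so there is $h\in H_0$ with $\lambda_i(h)\ne1$ for all $i$.

Every prime ideal of $R$ contains the kernel of a coordinate projection, and the image of that projection has Krull dimension at most one. Hence every prime ideal containing $\lambda(h)-1$ is maximal. The ring $R/(\lambda(h)-1)$ is therefore finite, and so is $A/[H_0,A]$. Corollary 11 now shows that $[H,H]$ is finite, a contradiction.

*Step 2: $G$ is finite-by-nilpotent.* Let $G_0$ be a torsion-free nilpotent normal subgroup of finite index. By Corollary 11, the group $G/[G_0,G_0]$ has finite commutator subgroup. So $G$ acts trivially on $(G_0/[G_0,G_0])\otimes\mathbb Q$, and hence on all the rational lower central factors of $G_0$.

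The isolators of the groups $\gamma_i(G_0)$ then form a $G$-central series of $G_0$. Thus a term $Z_c(G)$ of the upper central series has finite index in $G$. By Baer's theorem, $\gamma_{c+1}(G)$ is finite. $\blacksquare$

**Example 1.** Let $G$ be the integral Heisenberg group, with $S=\{x^{\pm1},y^{\pm1}\}$ and $z=[x,y]$. Then $\Theta=8(1-z)^*(1-z)$. Ozawa [14] proved $(1-z)^*(1-z)\le4\Delta^2$, so $\Theta\le32\Delta^2$. The inequality (1.2) also holds, by [1]. However, $[G,G]\cong\mathbb Z$ does not have property (T). So the exponent in Theorem 1 is sharp, and the assumption on $\gamma_2/\gamma_3$ cannot be removed from the implication (3)$\Rightarrow$(1) of Theorem 2.

By Theorem 1, no finitely generated amenable group with infinite commutator subgroup satisfies $\Theta\le C\Delta^p$ on $\ell^2(G)$ with $p>2$. The Heisenberg group thus has the largest possible exponent in this class.

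**Example 2.** Let $G=\mathrm{GL}_n(\mathbb Z[\frac12])$ with $n\ge3$. This group maps onto $\mathbb Z$, so the criterion of [13] fails for it. Its commutator subgroup $\mathrm{SL}_n(\mathbb Z[\frac12])$ has property (T). Hence, for every generating set, both $\Delta^3-\varepsilon\Theta$ and $\Delta^2-\varepsilon\square_2$ are finite sums of squares for small $\varepsilon>0$.

**Example 3.** If $G/[G,G]$ has rank at most one, then $\gamma_2/\gamma_3$ is finite. By Theorem 2, every finitely generated amenable group of this kind with infinite commutator subgroup has an unbounded second-order Riesz transform on $\ell^2$. No solvability or growth assumption is needed. In particular, this applies to $(\mathbb Z/2)\wr\mathbb Z$, which has property $H_T$ by [16]. So the term $\varepsilon\Delta$ in Ozawa's characterization of $H_T$ cannot be omitted.

Two questions remain open here. First, must every finitely generated amenable group satisfying (1.2) be finite-by-nilpotent? By Theorems 2 and 3, a counterexample would have a nonabelian torsion-free nilpotent quotient and would not be virtually solvable. Lemmas 8 and 9 and the proof of Theorem 10 use little about the quotient $G/M$ beyond its amenability, so the main missing ingredient is a version of Lemma 7 for nilpotent quotients. Second, it is natural to ask whether the condition $p>2$ in Theorem 1 can be replaced by $\Theta\le\Delta^2\omega(\Delta)$ for an arbitrary function $\omega$ tending to zero at the origin.
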